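\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts, enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sign}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbf{1}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}

\begin{document}

\title[Limit laws for level crossings]{Limit laws for the number of level crossings\\ of an arbitrary random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all limit laws of the number $L_n$ of zero-level crossings of a one-dimensional random walk, assuming only that the walk oscillates. We prove that $L_n$ has a non-zero limit in law under some scaling if and only if $\E L_n$ is regularly varying and, when the index is zero, $\Var L_n/(\E L_n)^2$ converges. Up to a factor, the limit is either a Mittag-Leffler variable of order at most $1/2$, or the first passage time of a Bessel process of some dimension $\delta\in(0,\infty)$, or a constant. All these laws occur.

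The proof rests on a description of the limit points of the number of crossings before an independent exponential time, which is valid for every oscillating walk.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=S_0+X_1+\ldots+X_n$ be a random walk on $\R$ with independent identically distributed increments, where $S_0=0$ unless stated otherwise. Say that the walk \emph{crosses zero} at time $k$ if exactly one of $S_{k-1}$ and $S_k$ is negative. Denote by $L_n$ the number of crossings by time $n$, and put $\ell_n:=\E L_n$. A walk that drifts to $+\infty$ or $-\infty$ makes finitely many crossings. We therefore suppose that $S$ \emph{oscillates}, and we make no other assumption.

The asymptotic distribution of $L_n$ is an old question of fluctuation theory. Chung~\cite{Chung} obtained a half-normal limit for centred increments with a third moment. Chung and Kac~\cite{ChungKac} treated symmetric $\alpha$-stable increments, for which $L_n$ is of order $n^{1-1/\alpha}$, $\log^2 n$ or $\log n$ according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. The limit theorems in Borodin and Ibragimov~\cite{BI} cover lattice or smooth increments. Mijatovi\'c and Vysotsky~\cite{MV} proved Chung's theorem for every centred walk of finite variance, using ergodicity of the chain of overshoots. For increments with no moments or regularity, the results we know are bounds. Erd\H os and Hunt~\cite{EH} placed $\ell_n$ between multiples of $\log n$ and $\sqrt n$ for continuous symmetric laws, and Siegmund-Schultze and von Weizs\"acker~\cite{SW} extended the upper bound to all walks.

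The model for a complete answer is the theorem of Darling and Kac~\cite{DK}. For the time spent by a recurrent process in a bounded set, it gives a necessary and sufficient condition for a limit law, and shows that only the Mittag-Leffler laws can appear. Crossings behave like such an occupation time when $\E|X_1|<\infty$. However, the total mass of the invariant measure of overshoots, found in~\cite{MV}, is $\E|X_1|$. When it is infinite, jumps on unboundedly many scales contribute to $L_n$, the walk may be transient, and the Darling--Kac theory does not apply.

In this paper we solve the problem for all walks (Theorem~\ref{thm: main}). A non-zero limit of $L_n/a_n$ exists for some $a_n$ if and only if $\ell_n$ is regularly varying of some index $\gamma$ and, in the case $\gamma=0$, the ratio $\Var L_n/\ell_n^2$ converges. Necessarily $\gamma\le 1/2$. For $\gamma>0$ the limit is Mittag-Leffler. For $\gamma=0$ there is a second one-parameter family. Let $T_\delta$ be the first time when a Bessel process of dimension $\delta>0$, started at $0$, hits $1$. By Kent~\cite{Kent},
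\begin{equation}\label{eq: Bessel}
\E e^{-zT_\delta}=\bigg(\sum_{k=0}^\infty \frac{(z/2)^k}{k!\,(\delta/2)_k}\bigg)^{-1},\qquad z\ge0,
\end{equation}
where $(b)_k:=b(b+1)\cdots(b+k-1)$. The possible limits of $L_n/\ell_n$ for $\gamma=0$ are exactly the variables $\delta T_\delta$, together with the standard exponential variable ($\delta=0$) and the constant $1$ ($\delta=\infty$). For example (Corollary~\ref{cor: heavy}), if $X_1$ is symmetric, then
\[
\P(|X_1|>x)\sim \frac{c(\log x)^{\delta-1}}{x}\quad\text{implies}\quad \frac{\pi^2 L_n}{\log^2 n}\overset{d}{\longrightarrow} T_\delta .
\]
For centred walks the criterion reduces to an explicit condition on the characteristic function (Corollary~\ref{cor: mean}), and the limit theorem of~\cite{MV} is a special case.

Let us describe the method. We stop the walk at an exponential time and sort the crossings by the size of the jump that makes them. Jumps of a given size begin to contribute at a certain time, and we prove that a typical crossing by such a jump resets the clock to that time. Kac's moment formula then gives a Volterra equation for the Laplace transform of every limit point (Theorem~\ref{thm: points}). The Bessel laws are its scale-invariant solutions.

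There are two obstacles. First, for an asymmetric walk the Green function can be very different on the two sides of zero. We handle this by a pathwise comparison of pairs of crossings combined with time reversal. Second, the large jumps may lie close to a lattice, so that the walk imitates a planar one and is far from equidistributed on small scales. We show that small jumps then stop contributing. This is a quantitative relative of the fact that genuinely planar L\'evy processes do not hit points; cf.~Bretagnolle~\cite{Bretagnolle}. Its proof uses sums of level sets of the characteristic function, an idea due to Hal\'asz~\cite{Halasz}.

\subsection{Structure of the paper}
Section~\ref{sec: setup} contains the notation and the estimates that compare crossings of different levels. In Section~\ref{sec: late} we study the crossings made at late times. In Section~\ref{sec: points} we describe the limit points at exponential times, and in Section~\ref{sec: main} we prove the limit theorem. Section~\ref{sec: appl} applies it to centred walks and to walks with heavy tails. The Appendix collects the Fourier estimates used throughout.

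\section{Crossings before an exponential time}\label{sec: setup}

\subsection{Setup and notation}
Let $W=(W_t)_{t\ge0}$ make the steps of $S$ at the points of a Poisson process of rate one, and let $F$ be the law of $X_1$ restricted to $\R\setminus\{0\}$. Let $e_q$, $q>0$, be the first points of nested Poisson processes of rates $q$, independent of $W$. Thus $e_p\le e_q$ for $p\ge q$. Define
\[
G_q(dz):=\int_0^\infty e^{-qt}\,\P(W_t\in dz)\,dt,\qquad \psi(\xi):=1-\E e^{i\xi X_1},\qquad g_q:=\frac1{q+\psi},
\]
and $G_\infty:=0$. Then $g_q$ is the Fourier transform of $G_q$, and
\begin{equation}\label{eq: resolvent}
G_q=\big(\delta_0+(p-q)G_q\big)*G_p,\qquad q\le p.
\end{equation}

We call $|y|$ the \emph{size} of a jump $y$. A jump $y$ from $z$ crosses zero when $z\in J_y$, where $J_y:=[-y,0)$ for $y>0$ and $J_y:=[0,-y)$ for $y<0$. For a set $B$ of jumps, put
\[
f_B(z):=\int_B\I_{J_y}(z)F(dy),\qquad M(B):=\int_B|y|F(dy)=\int_\R f_B(z)\,dz.
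\]
Let $L(q,B)$ be the number of crossings made before $e_q$ by jumps in $B$, and
\[
m_q(x,B):=\E_xL(q,B)=\int f_B(x+z)\,G_q(dz).
\]
We omit $x$ when $x=0$ and omit $B$ when $B=\R$, and we put $m_q^*:=\sup_x m_q(x)$. Since the walk oscillates, $m_q\to\infty$ as $q\to0$. Let $\OO_i$ be the position just after the $i$th crossing. Finally, for $r>0$ put
\begin{gather*}
I_r:=[-r,r],\qquad U_q(r):=G_q(I_r)/r,\qquad M(r):=M(I_r),\\
\bar F(r):=\P(|X_1|\ge r),\qquad \psi^*(r):=\sup_{|\xi|\le1/r}|\psi(\xi)|.
\end{gather*}
Positive constants $c$ and $C$ are absolute unless stated otherwise.

The strong Markov property gives $G_q(x+[0,r])\le G_q(I_r)$ for all $x$. Hence, for $K\ge1$,
\begin{equation}\label{eq: doubling}
G_q(x+I_{Kr})\le CK\,G_q(I_r),\quad U_q(Kr)\le CU_q(r),\quad \int\frac{G_q(dz)}{r(1+|x+z|/r)^2}\le CU_q(r).
\end{equation}
We also have
\begin{equation}\label{eq: basic}
M(r)U_q(r)\le4m_q^*,\qquad \bar F(r)\,G_q(x+[0,r))\le 2m_q^*.
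\end{equation}
The first bound follows by integrating $m_q(x,I_r)$ over $|x|\le 2r$. The second holds because a jump of size at least $r$ from $[x,x+r)$ crosses one of the levels $x$ and $x+r$. By the Markov property at the crossings,
\begin{equation}\label{eq: Kac}
\E_x\binom{L(q)}{k}\le (m_q^*)^k,\qquad\text{hence}\qquad \E_xL(q)^k\le k!\,(1+m_q^*)^k .
\end{equation}

\subsection{Moving the level}
Our first result shows that no starting point is much better than zero.

\begin{lemma}\label{lem: pairs}
Let $N_B$ be the number of $i$ such that both the $i$th and the $(i+1)$th crossings are made before $e_q$ by jumps in $B$. Then
\[
\sup_x\E_xN_B\le2+\sqrt{8m_q^*\,m_q(B)}.
\]
In particular, $m_q^*\le8m_q+6$.
\end{lemma}

\begin{proof}
Take $i<j$ counted by $N_B$ such that the crossings $i$ and $j$ have the same direction. There are at least $N_B^2/4-N_B/2$ such pairs. Let $u$ be the position just before the crossing $j+1$. Then $u$ and $\OO_i$ lie on the same side of zero. Comparing them, we see that one of the following holds:
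\begin{itemize}
\item the crossing $j+1$ is a jump between $(-\infty,\OO_i)$ and $[\OO_i,\infty)$;
\item the crossing $i$ is a jump between $(-\infty,u]$ and $(u,\infty)$.
\end{itemize}
By the Markov property at the crossing $i$, the expected number of pairs of the first kind is at most $m_q^*m_q(B)$.

For the second kind it is at most $\E\int_0^{e_q}f_\R(x+W_t)R_t\,dt$, where $R_t$ counts the jumps in $B$ that $W$ makes by time $t$ between $(-\infty,W_t]$ and $(W_t,\infty)$. Reverse the increments on $[0,t]$. This preserves $W_t$ and turns $R_t$ into the number of crossings of zero by jumps in $B$. So this expectation is also at most $m_q(B)m_q^*$, by the Markov property at these crossings.

Thus $\E_xN_B^2\le2\E_xN_B+8m_q^*m_q(B)$, which gives the first claim. For the second, use $N_\R\ge L(q)-1$ and $m_q^*\le 1/q<\infty$.
\end{proof}

Next, jumps hardly notice a shift of the level that does not much exceed their size.

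\begin{lemma}\label{lem: shift}
If all jumps in $B$ have size at least $s$, then
\[
\bigg\|\int_0^{e_q}\big(f_B(x+W_t)-f_B(x'+W_t)\big)dt\bigg\|_{2}\le C\Big(m_q^*\big(1+|x-x'|/s\big)\Big)^{3/4}.
\]
In particular, $|m_q(x,B)-m_q(x',B)|$ obeys the same bound.
\end{lemma}

\begin{proof}
Let $x'<x$ and $A:=[-x,-x')$. The integrand equals $\phi(W_t)$, where
\[
\phi(z):=\int_B\sgn(y)\big(\I_A(z+y)-\I_A(z)\big)F(dy).
\]
Put $u(z):=G_q(A-z)$, $\bar u:=\sup u$ and $\lambda:=F(B)$. The squared norm equals $2\int\phi\,\Phi\,dG_q$, where $\Phi$ is defined as $\phi$ with $u$ in place of $\I_A$. By the Cauchy--Schwarz inequality, $\int\phi^2dG_q\le2\lambda^2\bar u$.

The martingale $u(W_t)\I(t<e_q)+\int_0^{t\wedge e_q}\I_A(W_v)dv$ converges to the occupation time of $A$, whose second moment is at most $2\bar u^2$. Summing the squares of its jumps, we get
\[
\iint\big(u(z+y)-u(z)\big)^2F(dy)\,G_q(dz)\le2\bar u^2,
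\]
and so $\int\Phi^2dG_q\le2\lambda\bar u^2$. Hence the squared norm is at most $4(\lambda\bar u)^{3/2}$. It remains to note that $\lambda\bar u\le 2m_q^*(1+|x-x'|/s)$ by~\eqref{eq: basic}.
\end{proof}

The following estimate bounds the number of small crossings that come soon after a large one.

\begin{lemma}\label{lem: reversal}
Let $q\le p$, $B\subset I_r$ and $B'\subset\{|y|\ge r\}$. Summing over the crossings made before $e_q$ by jumps in $B'$, we have
\[
\E\sum_i m_p(\OO_i,B)\le Cm_q^*\big(m_p(B')+(m_q^*)^{3/4}\big).
\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\int_{B'}F(dy)\iint\I_{J_y}(z)f_B(z+y+w)\,G_q(dz)\,G_p(dw).
\]
If the integrand is non-zero, then $|z+y+w|\le r$ and $-z-y$ lies in the closure of $J_y$. Since $|y|\ge r$, this forces $w+kr\in J_y$ for some integer $|k|\le2$. Keep only this constraint and integrate over $z$ first. We obtain the bound $m_q^*\sum_{|k|\le2}m_p(kr,B')$, and Lemma~\ref{lem: shift} finishes the proof.
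\end{proof}

Let $\zeta_q$ be the number of steps made before $e_q$. Then $\P(\zeta_q\ge n)=(1+q)^{-n}$ and $L(q)=L_{\zeta_q}$. We now pass to fixed times.

\begin{lemma}\label{lem: growth}
For all large $n$, all $n'\ge n$ and all $k\ge1$,
\[
c\,m_{1/n}\le \ell_n\le Cm_{1/n},\qquad \ell_{n'}\le C\sqrt{n'/n}\,\ell_n,\qquad \E L_n^k\le C^kk!\,\ell_n^k.
\]
\end{lemma}

\begin{proof}
Let $q\le p$ and $W^*:=\sup_{t<e_p}|W_t|$. A crossing from $z$ before $e_p$ requires $W^*\ge|z|$ and $W^*>0$. So by~\eqref{eq: resolvent},
\[
m_q\le m_p^*\,\E\big[1+pG_q(I_{W^*});\,W^*>0\big].
\]
The maximal inequality $\P(\sup_{v\le t}|W_v|\ge r)\le Ct\psi^*(r)$, see~\cite[Section~5.1]{BSW}, and Lemma~\ref{lem: Fourier}.e yield $pG_q(I_r)\le C\sqrt{p/q}\;\P(W^*\ge r)^{-1/2}$. The last factor, evaluated at $r=W^*$, has mean at most $2$. Therefore
\begin{equation}\label{eq: growth}
m_q\le C\sqrt{p/q}\;m_p^*.
\end{equation}

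Next, $\E L_n^k\le e\,\E L(1/n)^k$. In the other direction, the lack of memory gives $m_{4/n}\le \ell_n+(1+4/n)^{-n}m^*_{4/n}$, so that $m_{4/n}\le2\ell_n+1$ for large $n$ by Lemma~\ref{lem: pairs}. Combine these bounds with \eqref{eq: Kac}, \eqref{eq: growth} and Lemma~\ref{lem: pairs}.
\end{proof}

\section{Late crossings}\label{sec: late}

In this section $q\le p$, and we write
\[
D:=G_q-G_p,\qquad \Delta_B(x):=m_q(x,B)-m_p(x,B).
\]
Thus $\Delta_B(x)$ is the expected number of crossings by jumps in $B$ between $e_p$ and $e_q$. The main result of the section says that, once the scale $r$ is well established at the time $e_p$, all smaller jumps contribute to the later crossings in proportion to $M$.

\begin{proposition}\label{prop: flat}
For any $A\ge1$ and $\eta>0$ there is a $\Lambda$ with the following property. If
\begin{equation}\label{eq: hyp}
U_q(r)\le AU_p(r)\qquad\text{and}\qquad \psi^*(r)\ge\Lambda p,
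\end{equation}
then there is a function $d$ with $|d|\le CU_q(r)$ such that for all $B\subset I_r$,
\begin{align*}
|\Delta_B(x)-d(x)M(B)|&\le\eta m_q^*+\Lambda,&& x\in\R,\\
|\Delta_B(x)-\Delta_B(0)|&\le\eta m_q^*+\Lambda,&& |x|\le2r.
\end{align*}
\end{proposition}

Equidistribution on small scales can fail here, because $\psi$ may nearly vanish at some high frequency. The next two lemmas show that the jumps that are smaller than the corresponding wavelength can then be ignored. The first one concerns jumps that are rare on each dyadic scale.

\begin{lemma}\label{lem: sparse}
Let $\lambda_0\ge p$, and let $B\subset I_R$ satisfy $F(B\cap\{r/2<|y|\le r\})\le\lambda_0$ for all $r>0$. Then $\sup_x\Delta_B(x)\le C\lambda_0\big(G_q(I_R)+1/p\big)$.
\end{lemma}

\begin{proof}
For $y\in B$, put $\lambda=\lambda(y):=F(\{y'\in B:|y'|>|y|\})$. We claim that
\begin{equation}\label{eq: sparse}
D(x+I_{|y|})\le C\Big(\frac{\lambda_0}{\lambda_0+\lambda}\Big)^2\big(G_q(I_R)+1/p\big),\qquad x\in\R.
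\end{equation}
This suffices, because $F(\{y\in B:\lambda(y)\le v\})\le v+\lambda_0$ for all $v\ge0$.

By~\eqref{eq: doubling} we may assume that $\lambda\ge10\lambda_0$. Then there are sets $B_1,B_2\subset B$ of masses $\lambda_1,\lambda_2\ge\lambda/4$ such that all sizes in $B_2$ are at least $4|y|$, and all sizes in $B_1$ are at least four times those in $B_2$. Let $Y_1,Y_2$ be independent, with the laws $F$ conditioned on $B_1$ and $B_2$. The event $Y_1+Y_2\in w+I_{|y|}$ determines $|Y_1|$ up to a factor of $2$, and given $Y_1$ it determines $|Y_2|$ up to a factor of $2$. So its probability is at most $Q:=C(\lambda_0/\lambda)^2$ for every $w$.

Let $N_j$ count the jumps in $B_j$ by time $t$. By the Mecke formula~\cite[Chapter~4]{LP},
\begin{align*}
\E[N_1N_2;\,W_t\in x+I_{|y|}]&=\lambda_1\lambda_2t^2\,\P(W_t+Y_1+Y_2\in x+I_{|y|})\\
&\le\lambda_1\lambda_2t^2Q\,\P(W_t\in x+I_{3R}).
\end{align*}
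Since $\P(N_j<\lambda_jt/2)\le e^{-\lambda t/32}$, we get
\[
\P(W_t\in x+I_{|y|})\le4Q\,\P(W_t\in x+I_{3R})+2e^{-\lambda t/32}.
\]
Integrating this against $e^{-qt}-e^{-pt}\le\min(e^{-qt},pt)$ gives~\eqref{eq: sparse}.
\end{proof}

The second lemma concerns frequent small jumps. Given $\theta>0$ and $0<\rho\le R$, let $N(\rho)$ be the number of integers $n$ such that the interval $[(n-1)/R,(n+1)/R]$ contains a point $\xi$ with $|\xi|\le1/\rho$ and $|\psi(\xi)|\le\theta$. Put $V(\rho):=\rho^{-2}\,\E[X_1^2;|X_1|\le\rho]$.

\begin{lemma}\label{lem: planar}
For any $A,K\ge1$ and $\eta>0$ there is a $\Lambda$ with the following property. Let $\theta=Kp$, and assume that
\[
U_q(R)\le AU_p(R),\qquad \psi^*(R)\ge\Lambda\theta,\qquad V(\rho)\ge\Lambda\theta,
\]
and that $|\psi(\xi_0)|\le\theta$ for some $\xi_0\in[1/R,1/\rho]$. Then $N(\rho)U_q(R)\le\eta U_q(\rho)$.
\end{lemma}

\begin{proof}
Write $N=N(\rho)$, $U=U_q(\rho)$, $\Omega:=I_{1/\rho}$, and $E_b:=\{\xi\in\Omega:|\psi(\xi)|\le b\}$. Suppose that $NU_q(R)>\eta U$. In this proof the constants may depend on $A$, $K$ and $\eta$, but not on $\Lambda$.

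On $\Omega$ we have $\Re\psi(\xi)\ge c\,\xi^2\rho^2V(\rho)$. Hence $E_b\subset I_a$ with $a=C\rho^{-1}\sqrt{b/(\Lambda\theta)}$. Below we use only levels $b\le C\theta$, and we add together a bounded number of points from the sets $E_b$ and from $I_{1/R}\subset I_{\xi_0}$. For large $\Lambda$, all these sums stay in $\Omega$ and $\psi^*(R)$ exceeds all the levels. Since $\Re g_b\ge1/(4b)$ on $E_b$, Lemma~\ref{lem: Fourier}.b gives
\begin{equation}\label{eq: upper}
|E_b|\le CbU,\qquad b\ge q.
\end{equation}

\emph{Step 1: the bound \eqref{eq: upper} is attained.} Choose a set $\Xi\subset E_\theta$ of at least $cN$ points at mutual distances greater than $2/R$, and let $\xi_1:=\max E_\theta\ge1/R$. The points $\xi+5i\xi_1$, where $\xi\in\Xi$ and $0\le i<j$, are also more than $2/R$ apart. They belong to $E_b$ for $b=25j^2\theta$, by Lemma~\ref{lem: Fourier}.a. Hence, by Lemma~\ref{lem: Fourier}.b and~c,
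\[
U\ge U_b(\rho)\ge cjNU_b(R),\qquad\text{and so}\qquad U_b(R)\le CU_p(R)/j.
\]
Fix a large $j$. Then Lemma~\ref{lem: Fourier}.b gives $\int_{I_{1/R}}|g_p-g_b|\ge cU_p(R)$. We have $|g_p-g_b|\le1/p$ everywhere. By Lemma~\ref{lem: Fourier}.d, for $b'\ge b$ the part of the integral outside $E_{b'}$ is at most $C(b/b')U_p(R)$. Fixing a large ratio $b'/b$, we obtain $|E_{b'}\cap I_{1/R}|\ge cpU_p(R)$. The translates of this set by the points of $\Xi$ are disjoint and lie in $E_{b_0}$, where $b_0:=4b'$. Thus
\begin{equation}\label{eq: lower}
|E_{b_0}|\ge cNpU_p(R)\ge c\,b_0U.
\end{equation}

\emph{Step 2: planar growth.} For $\theta\le a\le b$, let $\Gamma=\Gamma(a,b):=\{\xi\in E_b:\Re\psi(\xi)\le a\}$ and $\xi^*:=\max\Gamma\ge1/R$. By continuity, there are $\eta_l\in[0,1/R]$ with $|\psi(\eta_l)|=9l^2b$ for $0\le l<n_1$. Consider the sets
\[
\Gamma+\eta_l+4i\xi^*,\qquad 0\le l<n_1,\quad 0\le i<n_2.
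\]
They are disjoint for different $i$, because $\Gamma+\eta_l\subset[-\xi^*,2\xi^*]$. They are disjoint for equal $i$ and different $l$, because $\sqrt{|\psi|}$ is within $\sqrt b$ of $3l\sqrt b$ on $\Gamma+\eta_l$. By Lemma~\ref{lem: Fourier}.a, we conclude that
\begin{equation}\label{eq: planar}
|E_{b''}|\ge n_1n_2\,|\Gamma(a,b)|,\qquad\text{where } b'':=C(n_1^2b+n_2b+n_2^2a).
\end{equation}

\emph{Step 3: contradiction.} Take $a=b=b_0$ and $n_1=n_2$ in~\eqref{eq: planar}. By~\eqref{eq: lower}, we get $|E_b|\ge c_1bU$ for $b_0\le b\le Tb_0$. Here $c_1$ does not depend on $T$, and $T$ is as large as we wish when $\Lambda$ is large.

Now take $n_2=n_1^2$ and $a=b/n_1^2$. By~\eqref{eq: upper}, we get $|\Gamma(b/n_1^2,b)|\le CbU/n_1$. Fix $n_1\ge2$ such that $C/n_1\le c_1/2$. Then for $n_1^2b_0\le b\le Tb_0$, the set
\[
\{\xi\in\Omega:\ b/n_1^2<\Re\psi(\xi)\le|\psi(\xi)|\le b\}
\]
has measure at least $c_1bU/2$, and on this set $\Re g_q\ge1/(4n_1^2b)$. These sets are disjoint for $b=n_1^{2k}b_0$, $k=1,2,\ldots$ Therefore $\int_\Omega\Re g_q\ge cU\log T$, which contradicts Lemma~\ref{lem: Fourier}.b for large $T$.
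\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop: flat}}]
We choose, in this order, a small $\kappa\le1/2$, a large $K_1$, a much larger $K$, and finally $\Lambda$. Put $R:=r/\kappa$ and $\theta:=Kp$. By \eqref{eq: hyp}, \eqref{eq: doubling} and Lemma~\ref{lem: Fourier}.f,
\begin{equation}\label{eq: hypR}
U_q(R)\le CA\kappa^{-1}U_p(R),\qquad \psi^*(R)\ge c\kappa^2\Lambda p.
\end{equation}
Let $k$ be an even Schwartz function whose Fourier transform takes values in $[0,1]$, equals $1$ on $I_1$ and vanishes outside $I_2$. Put $k_s(z):=k(z/s)/s$ and
\[
d(x):=\int k_R(x+z)\,D(dz).
\]
Then $|d|\le CU_q(r)$ by~\eqref{eq: doubling}. Shifting $k_R$ by at most $2r$ changes it by at most $C\kappa R^{-1}(1+|z|/R)^{-2}$. So by \eqref{eq: doubling} and~\eqref{eq: basic},
\[
\|k_R*\Delta_B-M(B)d\|_\infty\le C\kappa m_q^*,\qquad M(r)\sup_{|x|\le2r}|d(x)-d(0)|\le C\kappa m_q^*.
\]
It remains to show that $\Delta_B-k_R*\Delta_B$ is uniformly small.

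Define
\[
\xi_0:=\inf\{\xi\ge1/R:|\psi(\xi)|\le\theta\},\qquad s_1:=\sup\{s\le R:U_q(s)\ge K_1U_q(R)\},
\]
and $s:=\max(s_1,1/\xi_0)$. Since $G_q$ has an atom at zero, $s_1>0$, and we have $K_1U_q(R)\le U_q(s_1)\le2K_1U_q(R)$. We split $B$ at the size $s$.

\emph{Jumps of size in $(s,r]$.} We may assume that $s<r$. Lemma~\ref{lem: shift} gives $\|\Delta_B-k_{2s}*\Delta_B\|_\infty\le C(m_q^*)^{3/4}$. The Fourier transform of $k_{2s}-k_R$ vanishes unless $1/R<|\xi|<1/s$, and there $|\psi|>\theta$. Hence, by Lemma~\ref{lem: Fourier}.d and~b,
\[
\|(k_{2s}-k_R)*\Delta_B\|_\infty\le \frac{C}{K}M(r)U_q(s)\le\frac{CK_1}{K}\,m_q^*.
\]

\emph{Jumps of size at most $s$.} We show that $\Delta_{I_s}$ itself is uniformly small. Let $\rho\le R$. A crossing by a jump in $I_\rho$ between $e_p$ and $e_q$ requires a visit to $I_\rho$ in this period. From $x$, such a visit has probability at most $D(I_{2\rho}-x)/G_q(I_\rho)$.

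Majorize $\I_{I_2}$ by a non-negative Schwartz function $\chi$ with Fourier transform supported in $I_1$. Write $\rho^{-1}\int\chi((x+z)/\rho)D(dz)$ as a Fourier integral, and split it by a smooth partition of unity $\sum_n\phi(R\xi-n)=1$ with $\phi$ supported in $I_1$. Each term is the integral with respect to $D$ of a function bounded by $CR^{-1}(1+|x+z|/R)^{-2}$, so it is at most $CU_q(R)$. We use this bound for the terms counted by $N(\rho)$. The other terms involve only frequencies with $|\psi|>\theta$, so their sum is at most $CU_q(\rho)/K$ by Lemma~\ref{lem: Fourier}.d. Therefore
\begin{equation}\label{eq: frozen}
\|\Delta_{I_\rho}\|_\infty\le Cm_q^*\Big(\frac{N(\rho)U_q(R)}{U_q(\rho)}+\frac1K\Big).
\end{equation}

If $s>1/\xi_0$, then $s=s_1$ and $N(s)\le5$, so \eqref{eq: frozen} gives $\|\Delta_{I_s}\|_\infty\le Cm_q^*/K_1$.

If $s=1/\xi_0$, let $\Lambda_1\ge1$ be the constant of Lemma~\ref{lem: planar} for the parameters $CA/\kappa$, $K$ and $1/K_1$. Let $\rho$ be the largest number in $(0,s]$ with $V(\rho)\ge\Lambda_1\theta$, and let $\rho:=0$ if there is none. If $\rho>0$ and $\Lambda$ is large, then \eqref{eq: hypR}, Lemma~\ref{lem: planar} and \eqref{eq: frozen} give $\|\Delta_{I_\rho}\|_\infty\le Cm_q^*/K_1$. The set $I_s\setminus I_\rho$ satisfies the assumption of Lemma~\ref{lem: sparse} with $\lambda_0=4\Lambda_1\theta$. Also $G_q(I_R)\le CA/(\kappa p)$ by~\eqref{eq: hypR}. So this set contributes at most $C\Lambda_1KA/\kappa$, which we absorb in $\Lambda$.

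Collecting the errors, we obtain the proposition.
\end{proof}

We will verify~\eqref{eq: hyp} using the following result.

\begin{lemma}\label{lem: verify}
\begin{enumerate}[a)]
\item Let $\eps>0$. If $m_p(\{|y|\ge r\})\ge\eps m_q$ and $m_q$ is large enough in terms of $\eps$, then $U_q(r)\le C\eps^{-1}U_p(r)$ and $\psi^*(r)\ge c\,\eps m_q\,p$.
\item Let $\Lambda\ge1$, and let $B$ be the set of $y$ such that $r_1\le|y|\le r_2$ and $\psi^*(|y|)G_q(I_{|y|})\le\Lambda$. Then $m_q(B)\le C\Lambda^2U_q(r_1)/U_q(r_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $v(z)$ be the probability of visiting $I_r$ from $z$ before $e_p$. Then $G_p(I_r-z)\le v(z)G_p(I_{2r})$, while $m_p(z)\ge v(z)\eps m_q/2$ by Lemmas~\ref{lem: pairs} and~\ref{lem: shift}. Integrating these bounds against $\delta_0+(p-q)G_q$, we get $G_q(I_r)\le 2\eps^{-1}G_p(I_{2r})$. The second claim follows from $m_p(\{|y|\ge r\})\le\bar F(r)/p$ and Lemma~\ref{lem: Fourier}.f.

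b) Let $r$ be a power of $2$ such that the set $B_r:=\{r/2<|y|\le r\}$ meets $B$. On $[1/(2r),1/r]$ we have $|q+\psi|\le C\Lambda/G_q(I_r)$ and $\Re\psi\ge cF(B_r)$. Hence
\[
\int_{1/(2r)}^{1/r}\Re g_q\ge c\Lambda^{-2}F(B_r)G_q(I_r)U_q(r)\ge c\Lambda^{-2}m_q(B_r)U_q(r_2).
\]
Sum over $r$ and use Lemma~\ref{lem: Fourier}.b.
\end{proof}

\section{Limit points at exponential times}\label{sec: points}

It is convenient to measure time by the expected number of crossings. Given $q$, define $p(t)$ for $t\in(0,1]$ by $m_{p(t)}=tm_q$, and put $p(0):=\infty$.

\begin{theorem}\label{thm: points}
Let $S$ be any oscillating random walk. Every sequence $q\to0$ has a subsequence along which the following holds. There is a probability kernel $(\mu_v)_{0<v\le1}$ with $\mu_v([0,v])=1$ such that:
\begin{enumerate}[a)]
\item For almost every pair $v<w$, the restriction of $\mu_w$ to $[0,v]$ is a multiple, possibly zero, of $\mu_v$.
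\item For every $t\in(0,1]$, the ratio $L(p(t))/m_q$ converges in law and with all moments to a variable $Y_t$. We have $\E e^{-zY_t}=1/\varphi_t(z)$ for $z\ge0$, where
\begin{equation}\label{eq: Volterra}
\varphi_t(z)=1+z\int_0^t\!\int\varphi_\tau(z)\,\mu_v(d\tau)\,dv.
\end{equation}
\item If $m_{\lambda q}/m_q\to t_\lambda$ for all $\lambda\ge1$, where $t_\lambda$ is continuous in $\lambda$ and vanishes at infinity, then $\mu_v=\delta_0$ for a.e.\ $v$.
\item If $\sup_rM(r)U_q(r)=o(m_q)$, then $\mu_v=\delta_v$ for a.e.\ $v$.
\end{enumerate}
\end{theorem}

The solution to \eqref{eq: Volterra} is $\varphi_t(z)=\sum_ka_k(t)z^k$, where
\begin{equation}\label{eq: coefficients}
a_0=1,\qquad a_{k+1}(t)=\int_0^t\!\int a_k\,d\mu_v\,dv.
\end{equation}
By induction, $a_k$ is non-decreasing and $a_k(t)\le t^k/k!$. Thus $\varphi_t$ is an entire function with $|\varphi_t(z)|\le e^{|z|}$, and it is continuous in $t$, locally uniformly in $z$. In view of Part~a), equation~\eqref{eq: Volterra} is a form of the equation of a Krein string, which governs passage times of one-dimensional diffusions; see Dym and McKean~\cite[Chapter~5]{DM}. We will not use this fact.

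\begin{cor}
For every oscillating random walk, the sequence $L_n/\ell_n$ is tight in $(0,\infty)$ as $n\to\infty$.
\end{cor}

\begin{proof}
We have $Y_1>0$ a.s., because $\varphi_1(z)\ge1+z$ for $z\ge0$. It remains to use Lemma~\ref{lem: growth} and the bound $\P(L_n\le x)\P(\zeta_{1/n}\le n)\le\P(L(1/n)\le x)$.
\end{proof}

\subsection{Labels and starting times}
For the rest of the section we write $m=m_q$, and all limits are taken along a subsequence. By Lemma~\ref{lem: pairs}, eventually $m_q^*\le9m$.

Give the jumps independent uniform marks, and order the marked jumps by size, breaking ties by the marks. The results of Sections~\ref{sec: setup} and~\ref{sec: late} hold for sets of marked jumps, with the same proofs. Define the \emph{label} of a jump as $m_q(B)/m$, where $B$ is the set of jumps that precede it. Then labels are uniform on $[0,1]$ under the measure $m_q(\cdot)/m$. We identify a set of labels with the corresponding set of jumps. By an \emph{interval} we mean a set $[a,b)$ or $[a,1]$ with rational endpoints. For $0<s<1$, put $r(s):=\inf\{r:m_q(I_r)\ge sm\}$. Jumps with labels below $s$ have size at most $r(s)$, and the other jumps have size at least $r(s)$.

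The measures $m_{p(t)}(\cdot)/m$ on labels increase in $t$ and have mass $t$. So we may assume that for every $t$ they converge weakly to a measure $\nu_t$. The measures $\nu_t$ increase in $t$ and have mass $t$, and $\nu_1$ is the Lebesgue measure. Define the \emph{starting time} of a label $s<1$ by
\[
\tau(s):=\max\{t\ge0:\nu_t([s,1])=0\}.
\]
This function is non-decreasing, $\tau(s)\le s$, and $\tau(s)<t$ for $\nu_t$-a.e.\ $s$.

Let $\tau(s)<t_1<t_2$. By Lemma~\ref{lem: verify}.a, Proposition~\ref{prop: flat} applies to the rates $p(t_2)\le p(t_1)$ and the scale $r(s)$, with an arbitrarily small $\eta$. Thus there is a function $d$ with $|d|\le CU_q(r(s))$ such that for all intervals $B\subset[0,s)$, uniformly in $x$,
\begin{align}
m_{p(t_2)}(x,B)-m_{p(t_1)}(x,B)&=d(x)M(B)+o(m), && x\in\R,\label{eq: F1}\\
m_{p(t_2)}(x,B)-m_{p(t_1)}(x,B)&=m\,(\nu_{t_2}-\nu_{t_1})(B)+o(m), && |x|\le r(s).\label{eq: F2}
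\end{align}

We may also assume that the limits
\[
\omega(\beta,s):=\lim M([0,\beta))\,U_q(r(s))/m
\]
exist for all rational $0<\beta<s<1$. They are finite by~\eqref{eq: basic}. Let $\beta^*$ be the supremum of $\beta$ and of those $s$ for which $\omega(\beta,s)>0$. For rational $a>\beta^*$ and any $t_1>\tau(a)$, equality \eqref{eq: F1} gives
\begin{equation}\label{eq: dead}
\sup_x\big(m_q(x,[0,\beta))-m_{p(t_1)}(x,[0,\beta))\big)=o(m),\quad\text{so}\quad (\nu_1-\nu_{\tau(a)})([0,\beta))=0.
\end{equation}
The next lemma deals with the labels in $(\beta,\beta^*)$. It says that they make few crossings just as they start.

\begin{lemma}\label{lem: frontier}
Let $\beta<b<\beta^*$, where $\beta$ and $b$ are rational. Divide $[\beta,b)$ into $N$ equal intervals $B_j=[s_j,s_{j+1})$, $0\le j<N$. Call $j$ \emph{good} if $j\ge1$ and $\tau(s_{j+1})-\tau(s_{j-1})\le N^{-1/2}$. Then all but $2\sqrt N+1$ indices are good, and for any $t_j\le1$ with $0<t_j-\tau(s_{j+1})\le N^{-1/2}$,
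\[
\sum_{j\text{ good}}\nu_{t_j}(B_j)\le C_{\beta,b}\,N^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\tau$ is monotone. Put $U:=U_q(r(b))$. Since $\omega(\beta,b)>0$, it follows from \eqref{eq: doubling} and \eqref{eq: basic} that $U_q(r)\asymp U$ for $r(\beta)\le r\le r(b)$, and that $M([0,\beta))U\asymp M([0,b))U\asymp m$. Here and below the constants depend on $\beta$ and $b$.

Fix a good $j$, and let $B'$ and $B''$ be the lower and the upper halves of $B_{j-1}$. By Lemma~\ref{lem: verify}.b, the set $B''$ contains a jump whose size $r$ satisfies $\psi^*(r)G_q(I_r)\to\infty$. We claim that if $q\le p_2\le p_1$ are such that $U_{p_2}(r)\ge2U_{p_1}(r)$ and $U_{p_2}(r)/U$ is bounded away from zero, then
\begin{equation}\label{eq: gain}
m_{p_2}(B)-m_{p_1}(B)\ge\tfrac18U_{p_2}(r)M(B)-o(m),\qquad B\subset I_r.
\end{equation}
Indeed, decrease $p_1$ so that $U_{p_2}(r)=2U_{p_1}(r)$. Then $p_1\le1/G_{p_1}(I_r)=o(\psi^*(r))$, so Proposition~\ref{prop: flat} applies. It shows that the left-hand side of \eqref{eq: gain} is within $o(m)$ of the average of $m_{p_2}(x,B)-m_{p_1}(x,B)$ over $|x|\le2r$. This average is at least $M(B)(G_{p_2}-G_{p_1})(I_r)/(4r)$, as required.

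Let $p':=p(\tau(s_{j-1}))$. We have $m_{p'}(B')=o(m)$, while $M(B')U\ge c\,m_q(B')$ is of order $m$. So \eqref{eq: gain} with $p_2=p'$, $p_1=\infty$ and $B=B'$ shows that $U_{p'}(r)=o(U)$. Now use \eqref{eq: gain} with $p_2=p(t_j)$, $p_1=p'$ and $B=[0,\beta)$. Its left-hand side is at most $2N^{-1/2}m$, and therefore $\limsup U_{p(t_j)}(r)/U\le CN^{-1/2}$.

Finally, $m_{p(t_j)}(B_j)\le CM(B_j)U_{p(t_j)}(r)$ by~\eqref{eq: doubling}. Sum this over the good $j$.
\end{proof}

\subsection{Crossings that follow a typical crossing}
Let $\sigma_i$ be the label of the jump that makes the $i$th crossing. We say that a property holds for \emph{typical} crossings of some family if the expected number of exceptions is $o(m)$.

\begin{proposition}\label{prop: kernel}
For any $t\in(0,1]$, any interval $B$ and any $\eps>0$, typical crossings made before $e_{p(t)}$ satisfy
\begin{equation}\label{eq: kernel}
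\big|m_{p(t)}(\OO_i,B)/m-(\nu_t-\nu_{\tau(\sigma_i)})(B)\big|\le\eps.
\end{equation}
\end{proposition}

\begin{proof}
Typical crossings before $e_{p(t)}$ have $\tau(\sigma_i)<t$. We consider only such labels. We may also discard sets of labels of arbitrarily small Lebesgue measure. Note that $|\OO_i|$ does not exceed the size of the jump.

\emph{Labels below $B$.} Here $\nu_{\tau(\sigma_i)}(B)=0$, and \eqref{eq: kernel} follows from Lemma~\ref{lem: shift}.

\emph{Labels above $B$.} Let $\beta$ be the right endpoint of $B$. Consider first the labels in $[a,1]$, where $a>\beta^*$. By Lemma~\ref{lem: reversal}, for $t_1>\tau(a)$ the expected sum of $m_{p(t_1)}(\OO_i,B)$ over these crossings is at most
\[
Cm^2\big(\nu_{t_1}([a,1])+o(1)\big)\le Cm^2\big(t_1-\tau(a)+o(1)\big).
\]
Let $t_1\downarrow\tau(a)$. By~\eqref{eq: dead}, the first term in \eqref{eq: kernel} is typically small and the second one is zero.

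Consider now the labels in $[\beta,b)$, where $b<\beta^*$, and use the notation of Lemma~\ref{lem: frontier}. Apart from a set of measure $O(N^{-1/2})$, these labels lie in the intervals $B_j$ such that $j$ is good and $\tau(s_{j+1})<t$. For these $j$ take $t_j<t$. By \eqref{eq: F2}, for $\sigma_i\in B_j$ we have
\[
m_{p(t)}(\OO_i,B)=m_{p(t_j)}(\OO_i,B)+m\,(\nu_t-\nu_{t_j})(B)+o(m).
\]
The measure $\nu_{t_j}-\nu_{\tau(\sigma_i)}$ has mass at most $2N^{-1/2}$. By Lemmas~\ref{lem: reversal} and~\ref{lem: frontier}, the expected sum of the terms $m_{p(t_j)}(\OO_i,B)$ over all these crossings is at most $C_{\beta,b}\,m^2(N^{-1/2}+o(1))$. Let $N\to\infty$.

\emph{Labels in $B$.} Divide $[0,1]$ into $N$ equal intervals $A_j$ such that $B$ is a union of some of them. The two cases above give \eqref{eq: kernel} for each $A_j$ and all labels outside $A_j$. Since $\nu_t(A_j)\le1/N$, it remains to show that
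\begin{equation}\label{eq: diagonal}
\sum_j\E\sum_{i:\,\sigma_i\in A_j}m_q(\OO_i,A_j)=\sum_j\E\binom{L(q,A_j)}{2}\le Cm^2N^{-1/2}+o(m^2),
\end{equation}
where the inner sum is over the crossings before $e_q$.

Fix $A=A_j$. We have $L(q,A)\le N_A+N_A'+1$. Here $N_A$ is as in Lemma~\ref{lem: pairs}, and $N_A'$ counts the crossings before $e_q$ whose label is outside $A$ and whose predecessor has its label in $A$. Both $\E N_A$ and $\E N_A'$ are at most $m/N$. By the Markov property and Lemma~\ref{lem: pairs},
\[
\E N_A^2\le C\,\E N_A\,\big(1+\sup_x\E_xN_A\big)\le Cm^2N^{-3/2}+O(m).
\]
Similarly, $\E(N_A')^2\le\E\sum_k(1+2m_q(\OO_k,A))$, where the sum is over the crossings counted by $N_A'$. Their labels are outside $A$. So $m_q(\OO_k,A)\le2m/N$ with $o(m)$ exceptions on average, by the two cases above with $t=1$. Hence $\E(N_A')^2\le4m^2N^{-2}+o(m^2)$, and \eqref{eq: diagonal} follows.
\end{proof}

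\begin{proof}[{\bf Proof of Theorem~\ref{thm: points}}]
Let $Q(dv,ds)$ be the measure on $(0,1]\times[0,1]$ given by $Q((0,t]\times\cdot)=\nu_t$. Both its marginals are Lebesgue, and $\tau(s)\le v$ for $Q$-a.e.\ $(v,s)$. Define $\mu_v$ as the conditional law of $\tau(s)$ given $v$.

a) Fix $u\in(0,1)$. By \eqref{eq: F1} with $x=0$, the measures $\nu_{t_2}-\nu_{t_1}$, where $u<t_1<t_2$, restricted to $\{s:\tau(s)\le u\}$, are multiples of a single measure. Letting $u$ run over the rationals, we see that for a.e.\ $v<w$ the restrictions of $\mu_v$ and $\mu_w$ to $[0,v)$ are linearly dependent. Also, $\mu_w(\{v\})=0$ for a.e.\ pair. So it suffices to show that for a.e.\ $v$ with $\mu_v(\{v\})>0$, we have $\mu_w([0,v))=0$ for a.e.\ $w>v$.

By Lemma~\ref{lem: frontier}, for $\beta<b<\beta^*$,
\[
Q\big(v=\tau(s),\ s\in[\beta,b)\big)\le\sum_{j\text{ good}}\nu_{t_j}(B_j)+O(N^{-1/2})=O(N^{-1/2}),
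\]
so this mass is zero. Hence $Q$-a.e.\ point with $v=\tau(s)$ has $s>\beta^*$ for all rational $\beta<s$. By \eqref{eq: dead}, such a point satisfies $(\nu_1-\nu_v)([0,s))=0$. This gives the claim, since $\tau(s')<v$ implies $s'<s$.

b) Fix $t$, and write $L=L(p(t))$. Put $\Phi_k(x):=m^{-k}\,\E_x\binom Lk$, which is at most $9^k$ by~\eqref{eq: Kac}. Then $\Phi_{k+1}(x)=m^{-1}\E_x\sum_i\Phi_k(\OO_i)$, where the sum is over the crossings before $e_{p(t)}$. For $u\in[0,t]$, define
\[
\phi_0:=1,\qquad \phi_{k+1}(u):=\int\phi_k(\tau(s))\,(\nu_t-\nu_u)(ds).
\]
These functions are non-increasing. We claim that for every $k$ and $\eps>0$, typical crossings satisfy $|\Phi_k(\OO_i)-\phi_k(\tau(\sigma_i)\wedge t)|\le\eps$.

Assume this for some $k$, and let $L'$ be the number of exceptions. Then $\E LL'\le(\E L^3\,\E L')^{1/2}=o(m^2)$. So in the recursion for $\Phi_{k+1}(\OO_i)$, for typical $i$, we may replace $\Phi_k(\OO_j)$ by $\phi_k(\tau(\sigma_j)\wedge t)$ at the cost of an error $O(\eps)$. This is a monotone function of $\sigma_j$. Squeezing it between step functions and applying Proposition~\ref{prop: kernel}, we get the claim for $k+1$.

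It follows that $\Phi_k(0)\to\phi_k(0)$ for all $k$. Thus $L/m$ converges in law and with all moments to a variable $Y_t$ with $\E Y_t^k=k!\,\phi_k(0)\le k!$. For small $|z|$, the function $\Phi(u):=\sum_k(-z)^k\phi_k(u)$ is the unique bounded solution to
\[
\Phi(u)=1-z\int\Phi(\tau(s))\,(\nu_t-\nu_u)(ds),\qquad u\in[0,t].
\]
By \eqref{eq: Volterra}, the function $\varphi_u(z)/\varphi_t(z)$ also solves this equation. Taking $u=0$, we get $\E e^{-zY_t}=1/\varphi_t(z)$ for small $|z|$, and then for all $z\ge0$ by analyticity.

c) Fix $s<1$. The function $\lambda\mapsto\nu_{t_\lambda}([s,1])$ is a limit of Laplace transforms of positive measures, so it is log-convex. It is continuous and is positive at $\lambda=1$, hence it is positive for all $\lambda$. Thus $\tau(s)\le t_\lambda$ for all $\lambda$, that is $\tau(s)=0$.

d) Here $\beta^*=\beta$ for every $\beta$. By \eqref{eq: dead}, $Q$-a.e.\ point satisfies $v\le\tau(a)$ for all rational $a>s$. Since $\tau$ has countably many discontinuities, $v=\tau(s)$ for $Q$-a.e.\ point.
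\end{proof}

\section{The limit theorem}\label{sec: main}

For $\gamma\in(0,1)$, let $\mathcal M_\gamma$ be the Mittag-Leffler variable of mean one, given by
\[
\E\mathcal M_\gamma^k=\frac{k!\,\Gamma(1+\gamma)^k}{\Gamma(1+k\gamma)},\qquad k\ge1.
\]
For $\delta\in(0,\infty)$, put $Z_\delta:=\delta T_\delta$. Let $Z_0$ be standard exponential, and let $Z_\infty:=1$.

\begin{theorem}\label{thm: main}
Let $S$ be any oscillating random walk on $\R$. The following are equivalent.
\begin{enumerate}[a)]
\item For some $a_n>0$, the ratio $L_n/a_n$ converges in law to a finite variable that is not a.s.\ zero.
\item The sequence $\ell_n$ is regularly varying of some index $\gamma$ and, if $\gamma=0$, the limit $\mathsf v:=\lim\Var L_n/\ell_n^2$ exists.
\end{enumerate}
In this case $a_n/\ell_n$ has a positive finite limit, $\gamma\in[0,1/2]$, and $\mathsf v\in[0,1]$. Moreover, for every starting point, $L_n/\ell_n$ converges in law and with all moments to
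\[
\mathcal M_\gamma\quad\text{if }\gamma>0,\qquad\qquad Z_\delta\ \text{ with }\ \delta=\frac{2(1-\mathsf v)}{\mathsf v}\quad\text{if }\gamma=0.
\]
Each of the laws $\mathcal M_\gamma$, $\gamma\in(0,1/2]$, and $Z_\delta$, $\delta\in[0,\infty]$, is the limit for some symmetric random walk.
\end{theorem}

The last claim is proved in Section~\ref{sec: appl}. The role of the starting point is settled by the following lemma.

\begin{lemma}\label{lem: start}
Let $L^x(q)$ be the number of crossings of $x+W$ before $e_q$. Then $\E|L^x(q)-L(q)|=o(m_q)$ as $q\to0$, uniformly over $x$ in bounded sets.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. For the jumps of size at least $s$, the two counts differ from their compensators by $O(m_q^{1/2})$ in $L^2$, and the compensators differ by $O(m_q^{3/4})$ by Lemma~\ref{lem: shift}. The smaller jumps contribute at most $CF(I_s)G_q(I_1)$ on average. We have $G_q(I_1)=O(m_q)$ by \eqref{eq: basic}, and $F(I_s)\to0$ as $s\to0$.
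\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: main}}]
\emph{Sufficiency.} Assume b). By Lemma~\ref{lem: growth}, $\gamma\le1/2$. By Karamata's theorem~\cite[Theorem~1.7.1]{BGT}, $m_{1/n}\sim\Gamma(1+\gamma)\ell_n$.

Let $\gamma>0$. Theorem~\ref{thm: points}.c applies with $t_\lambda=\lambda^{-\gamma}$ and gives $\varphi_1(z)=1+z$ along every subsequence. Hence $\E L(q)^k\sim k!\,m_q^k$ for all $k$. The sequences $\E L_n^k$ are monotone, so Karamata's Tauberian theorem gives $\E L_n^k\sim k!\,m_{1/n}^k/\Gamma(1+k\gamma)$. Thus $L_n/\ell_n\to\mathcal M_\gamma$.

Let $\gamma=0$. Then $\E|L(1/n)-L_n|=\E|\ell_{\zeta_{1/n}}-\ell_n|=o(\ell_n)$. So in Theorem~\ref{thm: points} we have $\E Y_t^2=(1+\mathsf v)t^2$ for all $t$. Since $\E Y_t^2=2(t^2-a_2(t))$, differentiating \eqref{eq: coefficients} gives
\begin{equation}\label{eq: mean}
\int\tau\,\mu_w(d\tau)=(1-\mathsf v)w\qquad\text{for a.e.\ }w.
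\end{equation}
In particular, $\mathsf v\in[0,1]$. If $\mathsf v=0$, then $\mu_w=\delta_w$ and $\varphi_1(z)=e^z$.

If $\mathsf v>0$, put $A(v):=\mu_w([0,v])$ for a fixed $w$ outside a null set. By Theorem~\ref{thm: points}.a and \eqref{eq: mean}, we have $\int_0^vA=\mathsf v\,vA(v)$ for a.e.\ $v<w$ and for $v=w$. Solving this equation, we find
\begin{equation}\label{eq: power}
\mu_w([0,v])=(v/w)^b,\qquad 0<v\le w,\qquad\text{where } b:=1/\mathsf v-1=\delta/2.
\end{equation}
Now \eqref{eq: coefficients} gives $a_k(t)=c_kt^k$, where $c_1=1$ and $(k+1)c_{k+1}=c_kb/(b+k)$ for $k\ge1$. Thus $\varphi_1(z)=1+z$ if $b=0$, and
\[
\varphi_1(z)=\sum_{k=0}^\infty\frac{(bz)^k}{k!\,(b)_k}\qquad\text{if }b>0.
\]
By \eqref{eq: Bessel}, $Y_1$ has the law of $Z_\delta$ in all cases. Hence $L_n/\ell_n\to Z_\delta$.

By Lemma~\ref{lem: start} and \eqref{eq: Kac}, the moments of $L(q)$ have the same asymptotics for all starting points. So the passage from exponential to fixed times above applies from every starting point.

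\emph{Necessity.} Assume a). By Lemma~\ref{lem: growth}, the variables $L_n/\ell_n$ have mean one and a uniformly bounded exponential moment. So $\ell_n/a_n$ has a positive finite limit, and $L_n/\ell_n$ converges with all moments to some $Z$ with $\E Z=1$. It remains to prove that $\ell_n$ is regularly varying.

Take any sequence $q\to0$. Pass to a subsequence along which Theorem~\ref{thm: points} holds and $\ell_{\lfloor x/q\rfloor}/m_q\to H(x)$ at the continuity points of a non-decreasing function $H$ on $(0,\infty)$. By Lemma~\ref{lem: growth}, $H(x)\le C(1+\sqrt x)$. Let $\mathbf e$ be a standard exponential variable independent of $Z$. Conditioning on $\zeta_{\lambda q}$, we see that
\begin{equation}\label{eq: product}
Y_{t_\lambda}\overset d=Z\,H(\mathbf e/\lambda),\qquad t_\lambda:=\E H(\mathbf e/\lambda)=\lim m_{\lambda q}/m_q,\qquad\lambda\ge1.
\end{equation}
Letting $\lambda\to\infty$, we also get $Y_{H_0}\overset d=H_0Z$, where $H_0:=H(0+)$ and $Y_0:=0$.

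For a variable $Y\ge0$, let $\varrho(Y)$ be the radius of convergence of the Taylor series of $\E e^{-zY}$. Then $\varrho(Y_t)$ is the distance from the origin to the zeros of $\varphi_t$. An entire function of exponential type without zeros is an exponential, by Hadamard's theorem. Hence
\begin{equation}\label{eq: Hadamard}
\varrho(Y_t)=\infty\quad\text{implies that }Y_t\text{ is constant}.
\end{equation}
There are three cases, and they depend on $Z$ but not on the subsequence.

If $Z=1$, then $Y_1\overset d=H(\mathbf e)$ has all exponential moments. So $H$ is constant by \eqref{eq: Hadamard}.

If $\varrho(Z)<\infty$, then $\varrho(Y_{t_\lambda})\le\varrho(Z)/H(\infty)$ for all $\lambda$, by \eqref{eq: product}. Since $\varphi_{t_\lambda}\to\varphi_{H_0}$ locally uniformly, we also have $\liminf_{\lambda\to\infty}\varrho(Y_{t_\lambda})\ge\varrho(Z)/H_0$. So $H$ is constant again. In both these cases $\ell_n$ is slowly varying.

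Finally, suppose that $\varrho(Z)=\infty$ and $Z$ is not constant. Then $H_0=0$, by \eqref{eq: Hadamard} applied to $Y_{H_0}$. So Theorem~\ref{thm: points}.c applies, and \eqref{eq: product} yields
\[
\E Z^k\cdot\E H(\mathbf e/\lambda)^k=k!\,t_\lambda^k,\qquad k\ge1.
\]
Therefore the law of $H(\mathbf e/\lambda)/t_\lambda$ does not depend on $\lambda$. As $H$ is monotone, this means that $H(x/\lambda)=t_\lambda H(x)$ at the continuity points. Hence $H(x)=cx^\gamma$ for some $\gamma>0$. This index does not depend on the subsequence, because $\E Z^2=2\Gamma(1+\gamma)^2/\Gamma(1+2\gamma)$ is strictly decreasing in $\gamma$. Thus $\ell_n$ is regularly varying.
\end{proof}

\section{Applications to centred and to heavy-tailed walks}\label{sec: appl}

An oscillating walk with integrable increments is centred. For such walks our criterion takes the Darling--Kac form, with no smoothness or arithmetic assumptions.

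\begin{cor}\label{cor: mean}
Let $\E X_1=0$ and $\E|X_1|>0$. Take $\eps>0$ such that $\psi\ne0$ on $(0,\eps]$, and put
\[
u(q):=\frac1{2\pi}\int_{-\eps}^{\eps}\Re\frac{1}{q+1-\E e^{i\xi X_1}}\,d\xi.
\]
Then $L_n$ has a non-zero limit in law under some scaling if and only if $u(1/n)$ is regularly varying. If its index is $\gamma$, then for every starting point,
\[
\frac{\Gamma(1+\gamma)\,L_n}{\E|X_1|\,u(1/n)}\overset d\longrightarrow\mathcal M_\gamma,\qquad\text{where }\mathcal M_0:=Z_0.
\]
\end{cor}

If $\sigma^2:=\E X_1^2<\infty$, then $u(q)\sim1/(\sigma\sqrt{2q})$, and we recover the limit theorem of~\cite{MV}. Symmetric $\alpha$-stable increments with $1<\alpha\le2$ give $\gamma=1-1/\alpha$. Symmetric increments with $\P(|X_1|>x)\sim1/(x\log^2x)$ give $\gamma=0$.

\begin{proof}
By Lemmas~\ref{lem: start} and~\ref{lem: pairs}, $m_q(x)/m_q$ is bounded and tends to $1$ locally uniformly in $x$. By \eqref{eq: doubling} and \eqref{eq: basic}, we have $m_q(I_r^c)\le Cm_q^*M(I_r^c)/M(r)$. So $\OO_i$ is tight over the crossings before $e_q$, and
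\[
\E\binom{L(q)}2=\E\sum_im_q(\OO_i)\sim m_q^2.
\]
Thus $\mathsf v=1$ whenever $\ell_n$ is slowly varying.

It remains to show that $m_q\sim\E|X_1|\,u(q)$. Let $k_R$ be as in the proof of Proposition~\ref{prop: flat}, with $R\ge2/\eps$. By dominated convergence,
\[
m_q\sim\int k_R(x)m_q(x)\,dx=\int k_R*f_\R\,dG_q.
\]
By \eqref{eq: doubling}, the last integral differs from $\E|X_1|\int k_R\,dG_q$ by at most
\[
CU_q(R)\,\E\big[|X_1|\min(1,|X_1|/R)\big].
\]
By \eqref{eq: basic}, this is an arbitrarily small fraction of $m_q$ when $R$ is large. Finally, $\int k_R\,dG_q=u(q)+O(1)$ by Fourier inversion.
\end{proof}

The remaining limit laws come from walks with infinite mean. For increments that are exactly stable, see Chung and Kac~\cite{ChungKac}.

\begin{cor}\label{cor: heavy}
Let $X_1$ be symmetric.
\begin{enumerate}[a)]
\item If $\bar F(x)\sim c(\log x)^{\delta-1}/x$ for some $c,\delta>0$, then $\pi^2L_n/\log^2n\overset d\longrightarrow T_\delta$.
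\item If $\bar F$ is regularly varying of index $-\alpha$, where $0<\alpha<1$, then $L_n/\ell_n\to1$ in probability.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\psi$ is real. By Pitman~\cite[Theorem~1]{Pitman}, $\psi(\xi)\sim c_\alpha\bar F(1/\xi)$ as $\xi\downarrow0$, where $c_1=\pi/2$.

a) We have $M(x)\sim c(\log x)^\delta/\delta$. For any $\eps>0$, the indicator of an interval of length one lies between two integrable functions whose Fourier transforms have compact support and whose integrals are within $\eps$ of $1$; see Vaaler~\cite{Vaaler}. Rescaling them, we get for all $|y|\ge y_0(\eps)$,
\[
\bigg|G_p(J_y)-\frac{|y|}\pi\int_0^{1/|y|}g_p\bigg|\le2\eps\,\frac{|y|}\pi\int_0^{1/|y|}g_p+\frac{C_\eps}{p+\bar F(|y|)}.
\]
Let $p=q^w$, where $0<w\le1$, and put $\lambda:=\log(1/q)$. The last term above has $F$-integral $O(\lambda)$. The jumps of size less than $y_0$ contribute $O(G_p(I_{y_0}))=o(\lambda^2)$. Integrate over $|y|\le q^{-u}$, where $0<u\le\infty$, and use Fubini's theorem. We obtain
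\[
m_p(I_{q^{-u}})\sim\frac1\pi\int_0^{1/y_0}M\big(q^{-u}\wedge\xi^{-1}\big)g_p(\xi)\,d\xi\sim\frac{\lambda^2}{\pi^2\delta}\int_0^{w^2}\min(1,u^2/v)^{\delta/2}\,dv.
\]
In particular, $m_q\sim\lambda^2/(\pi^2\delta)$, which is slowly varying.

In the notation of Section~\ref{sec: points}, the rate $p=q^w$ corresponds to $t=w^2$. The last display shows that jumps of size $q^{-u}$ have the starting time $u^2$, and that $\mu_v([0,\tau])=(\tau/v)^{\delta/2}$. This is \eqref{eq: power}, so $L(q)/m_q\to\delta T_\delta$. By slow variation, $L_n/m_{1/n}$ has the same limit.

b) For large $r$ we have $M(r)=O(r\bar F(r))$, and $U_q(r)=O(1/(r\bar F(r)))$ uniformly in $q$ by Lemma~\ref{lem: Fourier}.b. For bounded $r$ we have $M(r)U_q(r)\le G_q(I_r)=O(1)$. So Theorem~\ref{thm: points}.d applies, and $L(q)/m_q\to1$ in probability. The independent time $\zeta_{1/n}$ lies on either side of $n$ with probability bounded away from zero. Hence $L_n/m_{1/n}\to1$ in probability, and $\ell_n\sim m_{1/n}$ by uniform integrability.
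\end{proof}

\appendix
\section{Fourier estimates}

The following facts are elementary, and we include the proofs for completeness.

\begin{lemma}\label{lem: Fourier}
\begin{enumerate}[a)]
\item The functions $\sqrt{\Re\psi}$ and $\sqrt{|\psi|}$ are even and subadditive. For integers $j\ge1$, we have $|\psi(j\xi)|\le j|\psi(\xi)|+j^2\Re\psi(\xi)$.
\item Both $\int_{I_{1/r}}\Re g_q$ and $\int(1-r|\xi|)^+\Re g_q(\xi)\,d\xi$ lie between $cU_q(r)$ and $CU_q(r)$.
\item If $|\psi(\xi)|\le b$, then $\Re g_b(\xi+\eta)\ge c\Re g_b(\eta)$ for all $\eta$.
\item If $q\le p\le b<|\psi(\xi)|$, then $|g_q(\xi)-g_p(\xi)|\le(4p/b)\Re g_b(\xi)$.
\item $G_q(I_r)\le C(q\psi^*(r))^{-1/2}$.
\item $\psi^*(r)\ge c\bar F(r)$, and $\psi^*(Kr)\ge\psi^*(r)/(K+1)^2$ for $K\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $|z|=|w|=1$ we have $|1-z|^2=2\Re(1-z)$,
\[
1-zw=(1-z)+(1-w)-(1-z)(1-w),\qquad |1-z^j-j(1-z)|\le\tbinom j2|1-z|^2.
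\]
Take expectations and use the Minkowski and Cauchy--Schwarz inequalities.

b) The second integral equals $\int r^{-1}\big(\frac{\sin(z/2r)}{z/2r}\big)^2G_q(dz)$, which is comparable to $U_q(r)$ by \eqref{eq: doubling}. Since $\Re g_q\ge0$, the first integral lies between the second one and twice the second one with $r/2$ in place of $r$.

c) We have $\Re g_b=(b+\Re\psi)/|b+\psi|^2$. By a),
\[
b+\Re\psi(\eta)\le3\big(b+\Re\psi(\xi+\eta)\big),\qquad |b+\psi(\xi+\eta)|\le3\sqrt2\,|b+\psi(\eta)|.
\]

d) At the point $\xi$ we have $|g_q-g_p|\le p/|\psi|^2$ and $\Re g_b\ge b/(4|\psi|^2)$.

e) Let $E:=\{\xi\in I_{1/r}:|\psi(\xi)|\le b\}$. By continuity, for every integer $l\ge0$ with $9l^2b\le\psi^*(r)$ there is an $\eta_l\in[0,1/r]$ with $|\psi(\eta_l)|=9l^2b$. By a), the sets $E+\eta_l$ are disjoint. They lie in $[-1/r,2/r]$, so $|E|\le 9r^{-1}\sqrt{b/\psi^*(r)}$. Use this with $b=2^kq$, $k\ge0$, to estimate $\int_{I_{1/r}}(q+|\psi|)^{-1}$, and apply b).

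f) Average $\Re\psi$ over $[0,1/r]$ to get the first bound. The second follows from a).
\end{proof}

\end{document}
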